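\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Regularity for Bellman and Isaacs equations\\ with an arbitrary convex gradient constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation
$$
\max\{F(D^2u,Du,u,x)-f,\;H(Du)\}=0
$$
with zero boundary values, where $F$ is uniformly elliptic, $f\ge0$, and $H$ is any convex function with $H(0)<0$. Without convexity of $F$, and with coefficients that are only continuous, we prove that $Du$ is H\"older continuous up to the boundary. It is Lipschitz if the frozen operators have $C^{2,\alpha}$ estimates and the data satisfy a condition of Dini type. For convex or concave $F$ we obtain global $W^{2,q}$ estimates in terms of the $L^q$ norm of $f$, for $q>n$. For linear operators and bounded constraint sets these hold for all $1<q<\infty$. We also show that differentiability fails for every nonconvex constraint set given by a gauge.
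\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the elliptic equations with gradient constraints that come from stochastic singular control. Their regularity theory has mostly relied on differentiating a penalized equation, which calls for a convex operator, differentiable data and a uniformly convex constraint. We show that none of these is needed. Roughly speaking, a convex gradient constraint causes no loss of regularity up to the level $C^{1,1}$.

The problem is
\begin{equation}\label{PDE}
\begin{cases}
\max\{F(D^2u,Du,u,x)-f,\;H(Du)\}=0, & x\in O,\\
u=0, & x\in\partial O.
\end{cases}
\end{equation}
Here $O\subset\R^n$ is a smooth bounded domain, $0\le f\in C(\Ob)$, and
\begin{equation}\label{Hcond}
H:\R^n\to\R\ \text{ is convex},\qquad H(0)<0 .
\end{equation}
The equation depends on $H$ only through $K:=\{H\le0\}$, whose interior is $\{H<0\}$. This set may be unbounded and may have corners and flat faces. We fix $r_0>0$ with $B_{r_0}\subset K$.

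Write $\xi=(M,p,s)\in\mathcal S(n)\times\R^n\times\R$ and $|\xi|=|M|+|p|+|s|$, where $\mathcal S(n)$ is the space of symmetric matrices with the operator norm. For positive constants $\lambda,\Lambda,\delta$ and a nondecreasing modulus of continuity $\omega$, we assume that $F(0,x)=0$ and
\begin{equation}\label{Fcond}
\begin{cases}
-\Lambda\tr X\le F(M+X,p,s,x)-F(M,p,s,x)\le-\lambda\tr X, & X\ge0,\\
|F(M,p,s,x)-F(M,p',s,x)|\le\Lambda|p-p'|,\\
\delta t\le F(M,p,s+t,x)-F(M,p,s,x)\le\Lambda t, & t\ge0,\\
|F(\xi,x)-F(\xi,y)|\le\omega(|x-y|)(1+|\xi|).
\end{cases}
\end{equation}
The model case is $Lu=-a(x)\cdot D^2u+b(x)\cdot Du+c(x)u$, with $a$ uniformly elliptic and $c\ge\delta$. R.~Hynd \cite{H} studied it for smooth $a,b,c,f$.

We measure the regularity of the unconstrained equation as follows. Let $\cT$ be the closure, under locally uniform convergence, of the family of operators
$$
X\mapsto t^{-1}\big(F(M+tX,p,s,x)-F(M,p,s,x)\big),\qquad t>0 .
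$$
Fix $\kappa\in(1,2)\cup(2,3)$ and $C_*$ such that
\begin{equation}\label{kappa}
|h|_{C^{\kappa}(B_{1/2})}\le C_*|h|_{L^\infty(B_1)}\quad\text{whenever $G\in\cT$ and $G(D^2h)=0$ in $B_1$.}
\end{equation}
This always holds for some $\kappa=\kappa(n,\lambda,\Lambda)>1$. It holds for some $\kappa>2$ if $F$ is convex in $M$, if $F$ is concave in $M$, or if $n=2$; see \cite[Chapters 5 and 6]{CC} and \cite[Chapter 4]{FR}.

To bound second derivatives pointwise, we will also assume $F=F_1+F_2$, where
\begin{equation}\label{Dini}
\begin{cases}
|F_1(\xi,x)-F_1(\xi,y)|\le\Lambda_1|x-y|(1+|\xi|),\\
F_2(0,x)=0,\quad \Lip\big(F_2(\cdot,x)-F_2(\cdot,y)\big)\le\omega(|x-y|),\\
|f(x)-f(y)|\le\omega(|x-y|),\quad \int_0^1\omega(t)\,dt/t<\infty .
\end{cases}
\end{equation}
This covers nonlinear operators that are Lipschitz in $x$ (take $F_2=0$) and linear operators with Dini continuous coefficients (take $F_1=0$).

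Our main result is the following.

\begin{thm}\label{main}
Assume \eqref{Hcond} and \eqref{Fcond}, and let $n<q<\infty$.

\noindent $(i)$ Problem \eqref{PDE} has a viscosity solution. If $0<\alpha<\kappa-1$ and $\alpha\le1-n/q$, every viscosity solution satisfies
$$
|u|_{C^{1,\alpha}(\Ob)}\le C,
$$
where $C$ depends only on $F,O,q,\alpha,r_0$ and an upper bound for $|f|_{L^q(O)}$.

\noindent $(ii)$ If $\kappa>2$ and \eqref{Dini} holds, the solution is unique and $u\in C^{1,1}(\Ob)$.

\noindent $(iii)$ If $F$ is convex in $M$, or concave in $M$, the solution is unique, and $|u|_{W^{2,q}(O)}$ is bounded in terms of $F,O,q,r_0$ and an upper bound for $|f|_{L^q(O)}$. If moreover $K\subset B_R$, then
\begin{equation}\label{CZ}
|u|_{W^{2,q}(O)}\le C\big(1+|f|_{L^q(O)}\big),\qquad C=C(F,O,q,r_0,R).
\end{equation}
For the linear operator $L$, estimate \eqref{CZ} holds for every $1<q<\infty$.
\end{thm}

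The convexity of $K$ is necessary, in the following sense.

\begin{thm}\label{necessary}
Let $\gamma\in C(\R^n)$ be positively homogeneous of degree one and positive away from $0$. If $K=\{\gamma\le1\}$ is not convex, there are an annulus $O$ and a constant $f>0$ such that the unique viscosity solution of
$$
\max\{-\Delta u+u-f,\;\gamma(Du)-1\}=0\ \text{ in }O,\qquad u=0\ \text{ on }\partial O,
$$
fails to be differentiable at some point of $O$.
\end{thm}

We use no penalization. Instead we slide test functions along the segments on which the constraint is saturated, which we call rays. Where the rays are short, $u$ nearly solves an equation without constraint. Where a ray is long, $u$ inherits its regularity from a point at which $u$ is smaller. A weight $e^{-Au}$ combines the two cases.

Several ingredients are borrowed. Comparison with translates goes back to work on elastic--plastic torsion \cite{BS}, and contracting gradients toward the origin is the device of \cite[Proposition 2.1]{H}. The approximation by polynomials is L.~Caffarelli's method \cite{CC}, and our use of the Harnack inequality comes from the obstacle problem \cite{CK}. Rays, and Jacobian bounds like Lemma \ref{jacobian}, are familiar in optimal transport \cite{EG,Mc}.

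Let us compare Theorem \ref{main} with earlier work. For smooth data and the constraint $|Du|\le g(x)$, second derivative estimates are due to L.~C.~Evans \cite{E}, M.~Wiegner \cite{W}, H.~Ishii and S.~Koike \cite{IK}, and N.~Yamada \cite{Y}. For $L$ with smooth data, \cite[Theorem 1.1]{H} asserts $C^{1,\alpha}_{\rm loc}$ regularity under \eqref{Hcond}, and $C^{1,1}_{\rm loc}$ regularity if $H$ is uniformly convex with locally bounded Hessian. Hynd and H.~Mawi \cite{HM} later reported that the estimate behind the first assertion appears to require uniform convexity as well. For convex $F(M,x)$ and $H$ with $D^2H$ bounded above and below, they proved $W^{2,q}_{\rm loc}$ estimates for Lipschitz data, and $W^{2,\infty}_{\rm loc}$ estimates when $f\in W^{2,\infty}$ and $F$ is independent of $x$. M.~Safdari \cite{Sa} proved global $W^{2,\infty}$ regularity for nonsmooth, non-strictly convex constraints and convex operators without $x$ dependence, by reduction to a double obstacle problem. See also \cite{CQ} for concave solutions, and \cite{CP} for a different, nonconvex problem in which Lipschitz continuity is optimal.

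Theorem \ref{main} allows nonconvex operators, coefficients that are only continuous, and estimates by $|f|_{L^q}$, together with an arbitrary convex constraint. For $L$ it gives $u\in W^{2,q}(O)$ for all $q<\infty$ when the data are continuous, and $u\in C^{1,1}(\Ob)$ when they are Dini continuous. These are the classical hypotheses for $Lu=f$, which is the special case $H\equiv-1$.

There are limits to what can be expected. The solution need not be $C^2$. Indeed, for $O=(-1,1)$, $Lu=-u''+u$, $H(p)=|p|-1$ and $f=\frac12+\coth\frac12$, it equals $f-\cosh x/\sinh\frac12$ for $|x|\le\frac12$ and $1-|x|$ otherwise. The theorem also has no purely interior version, since for $n\ge2$ the function $x_n+|x_1|$ solves $\max\{-\Delta u+u-2,u_{x_n}-1\}=0$ in $B_1$. We do not claim uniqueness in $(i)$, and we do not know whether $(ii)$ holds for Dini continuous nonlinear $F$ without the splitting in \eqref{Dini}.

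Section \ref{secComp} contains the comparison arguments, and section \ref{secEst} the a priori estimates. Both theorems are proved in section \ref{secConv}. First we recall the control problem behind the equation.

\medskip
{\bf Probabilistic interpretation of solutions.} Let
$$
\ell(v):=\sup_{p\in K}p\cdot v\in[0,\infty]
$$
be the support function of $K$. A controller may displace the diffusion with generator $a\cdot D^2-b\cdot D$ by any vector $-v$, at price $\ell(v)$. The controller also pays a running cost $f$ until the exit from $O$, and all costs are discounted at rate $c$. Under the dynamic programming principle, the value function solves \eqref{PDE} with the operator $L$; see \cite[Section VIII.5]{FS} and \cite[Theorem 1.2]{H}. Nonconvex operators $F$ appear when an opponent also acts on the diffusion. In this language, the rays from $x$ lead to the points to which an immediate jump is optimal.

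\section{Comparison principle}\label{secComp}
Here we compare a solution with its translates, and then with other solutions. Differential inequalities are meant in the viscosity sense \cite{CIL}. Solutions of \eqref{PDE} belong to $C(\Ob)$ and are extended by zero to $\R^n$. We write $d(x)=\dist(x,\R^n\setminus O)$ and $O_r(x)=O\cap B_r(x)$. For small $r$ and $x\in\Ob$, the set $O_r(x)$ contains a ball of radius $r/4$. We also put
$$
\cP^+(M)=\Lambda\tr M^--\lambda\tr M^+,\quad \cP^-(M)=-\cP^+(-M),\quad \cP^\pm[v]=\cP^\pm(D^2v)\pm\Lambda|Dv| .
$$
We use the following known facts about equations without constraint.

\begin{itemize}
\item[(E1)] Let $\cP^-[v]\le g$ and $\cP^+[v]\ge-g$, with $g\ge0$ continuous. Then $v$ satisfies a H\"older estimate in terms of $|v|_{L^\infty}$ and $|g|_{L^n}$, in the interior and up to smooth boundary portions with Lipschitz data. If $v\ge0$ in $B_{2r}$ and $r\le1$, then $\sup_{B_r}v\le C(\inf_{B_r}v+r|g|_{L^n(B_{2r})})$. See \cite{CC,Wi,Si}.

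\item[(E2)] If such a $v$ is nonnegative in the half ball $B_{2r}^+$ and vanishes on $\{x_n=0\}$, then $\sup_{B_r^+}v/x_n\le C(\inf_{B_r^+}v/x_n+r|g|_{L^\infty})$ \cite[Theorems 1.2--1.4]{Si}.

\item[(E3)] There is $\alpha_0(n,\lambda,\Lambda)>0$ with the following property. If $G\in\cT$, $G(D^2h)=0$ in $B_1^+$, and $h$ is $C^3$ on $\{x_n=0\}$, there is a quadratic polynomial $Q$ with $G(D^2Q)=0$ and $|h-Q|\le C|x|^{2+\alpha_0}$ in $B_1^+$. Both $C$ and the coefficients of $Q$ are bounded in terms of $|h|_{L^\infty}$ and the $C^3$ norm of the data \cite[Theorem 1.2]{SS}.

\item[(E4)] Let $F_0(M,x)$ be continuous, uniformly elliptic, positively homogeneous of degree one in $M$, and convex or concave in $M$. For $n<q<\infty$ and $w\in W^{2,q}(O)\cap W_0^{1,q}(O)$,
$$
|w|_{W^{2,q}(O)}\le C_q|F_0(D^2w,\cdot)|_{L^q(O)} .
$$
For $g\in L^q(O)$, the equation $\cP^-[\psi]=g$ has a solution $\psi\in W^{2,q}\cap W^{1,q}_0$ with $|\psi|_{W^{2,q}}\le C|g|_{L^q}$ \cite[Section 4]{Wi}. For linear $F_0$ the displayed estimate holds for $1<q<\infty$ \cite[Lemma 9.17]{GT}.

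\item[(E5)] Sub- and supersolutions of uniformly elliptic equations with continuous data may be tested with $W^{2,q}$ functions, $q\ge n$, in the sense of essential limits, and they obey comparison with strong solutions. They are stable under locally uniform convergence of the functions and operators together with $L^n$ convergence of the right hand sides \cite{CCKS}.
\end{itemize}

From now on, $u$ is a solution of \eqref{PDE}. The function $\ell$ is sublinear and lower semicontinuous, and $\ell(v)\ge r_0|v|$.

\begin{lem}\label{basic}
For $q>n$ we have $0\le u\le C_0d$ with $C_0=C(1+|f|_{L^q})$. Moreover,
\begin{equation}\label{lip}
u(x)-u(y)\le\ell(x-y),\qquad x,y\in\R^n .
\end{equation}
\end{lem}

\begin{proof}
At a negative minimum of $u$, both $F(0,0,u,x)-f$ and $H(0)$ would be negative. So $u\ge0$, and then $\cP^-[u]\le f$. The upper bound follows from (E4) and (E5).

A function touching $u$ from above at a point outside $O$ has a minimum there. Hence $H(Du)\le0$ in all of $\R^n$. The sup-convolutions of $u$ are Lipschitz and inherit this inequality, so their mollifications have gradients in $K$. Integrating along segments and passing to the limit gives \eqref{lip}.
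\end{proof}

For $x\in O$ define the compact set
$$
Z(x):=\{z\in\Ob:\ u(x)-u(z)=\ell(x-z)\},
$$
which contains $x$. The segments $[z,x]$ with $z\in Z(x)$ are the \emph{rays} from $x$. Set
$$
\rho(x):=\max_{z\in Z(x)}|x-z|,\qquad \Gamma:=\{x\in O:\ Z(x)\cap\partial O\neq\emptyset\}.
$$
If $z\in Z(x)$ and $y\in[z,x]$, then \eqref{lip} is an equality on both subsegments. Therefore $y\in Z(x)$ and
\begin{equation}\label{ray}
u(x)-u(y)\ge r_0|x-y|,\qquad \min\{d(x),d(y)\}\ge \frac{u(y)}{C_0}\ge\frac{r_0}{C_0}|y-z| .
\end{equation}
Applying \eqref{lip} to $x+h$ and $y+h$ gives
\begin{equation}\label{slide}
u(x+h)-u(x)\le u(y+h)-u(y),\qquad y\in Z(x),\ h\in\R^n .
\end{equation}
So a function touching $u$ from below at $x$ can be translated to touch $u$ at any point of $Z(x)$. Formally, the constraint stops binding at the far end of a ray, and the elliptic equation should hold there. The next proposition makes this precise.

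\begin{prop}\label{transfer}
Let $\varphi\in C^2$, and suppose $u-\varphi$ has a local minimum at $x\in O\setminus\Gamma$. Then for some $z\in Z(x)$,
$$
F(D^2\varphi(x),D\varphi(x),u(z),z)\ge f(z).
$$
\end{prop}

\begin{proof}
1. We may assume that $\varphi(x)=u(x)$ and that $\varphi<u$ elsewhere in a closed ball $\overline B\subset O$ centered at $x$. For $t\in(\frac12,1)$, let $(y_t,z_t)$ minimize the lower semicontinuous function
$$
u(z)+t\ell(y-z)-\varphi(y),\qquad (y,z)\in\overline B\times\Ob .
$$
Testing with $(x,x)$ shows that the minimum is at most $0$. Thus $\ell(y_t-z_t)$ is bounded, and by \eqref{lip}
$$
0\le u(y_t)-\varphi(y_t)\le u(z_t)+\ell(y_t-z_t)-\varphi(y_t)\le(1-t)\ell(y_t-z_t)\to0
$$
as $t\to1$. Hence $y_t\to x$ and, along a sequence, $z_t\to z\in Z(x)$. Since $x\notin\Gamma$, we have $z\in O$.

2. Take $t$ in this sequence and close to $1$. Varying $y$ alone gives $\varphi(y_t+h)-\varphi(y_t)\le t\ell(h)$ for small $h$. So $D\varphi(y_t)\in tK$, and therefore $H(D\varphi(y_t))<0$. Varying $y$ and $z$ together shows that $h\mapsto u(z_t+h)-\varphi(y_t+h)$ has a local minimum at $0$. As $u$ is a supersolution,
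$$
F(D^2\varphi(y_t),D\varphi(y_t),u(z_t),z_t)\ge f(z_t).
$$
Now let $t\to1$.
\end{proof}

Points of $\Gamma$ are handled by a barrier. The constants in the next two statements depend only on $n,\lambda,\Lambda,O,r_0$ and any $C_0$ for which $u\le C_0d$.

\begin{lem}\label{barrier}
There are $r_2,C>0$ such that for each $x\in\Gamma$ there is $\psi$ with $|\psi|_{C^2(B_{r_2}(x))}\le C$ and
$$
u\le\psi\ \text{ in }O_{r_2}(x),\qquad \psi(x)=u(x),\qquad\psi=0\ \text{ on }\partial O\cap B_{r_2}(x).
$$
\end{lem}

\begin{proof}
Write $x=z+te$ with $z\in Z(x)\cap\partial O$, $|e|=1$ and $t>0$. Put $m=\ell(e)$. For $0\le s\le t$ we have $ms=u(z+se)\le C_0d(z+se)$. Letting $s\to0$ gives
$$
r_0\le m\le C_0\,e\cdot\nu(z),
$$
where $\nu$ is the inner unit normal. So $e$ is uniformly transversal to $\partial O$. The implicit function theorem provides a uniform radius $r_1$ and a function $\tau$ on $B_{r_1}(z)$, with uniformly bounded $C^2$ norm, such that $y-\tau(y)e\in\partial O$. Within this ball $e\cdot D\tau=1$, $\tau>0$ in $O$, and $\tau=0$ on $\partial O$.

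Set $\psi(y)=m(t+\tau(y-te))$ on $B_{r_2}(x)$, where $r_2\le r_1/2$. If $t\le r_1/2$, then $\psi=m\tau$. If $t>r_1/2$, then \eqref{ray} shows that, for a uniform small $r_2$, we have $B_{r_2}(x)\subset O$ and $\psi>0$. In both cases $\psi\ge0$ in $O_{r_2}(x)$, $\psi=0$ on $\partial O\cap B_{r_2}(x)$, and $\psi(x)=mt=u(x)$. Finally, $y-m^{-1}\psi(y)e\in\partial O$, so \eqref{lip} gives $u(y)\le\psi(y)$.
\end{proof}

\begin{cor}\label{super}
If $u-\varphi$ has a local minimum at $x\in O$, there is $z\in Z(x)$ with $F(D^2\varphi(x),D\varphi(x),u(x),z)\ge-C$. In particular,
\begin{equation}\label{pucci}
\cP^-[u]\le f\quad\text{and}\quad\cP^+[u]\ge-C\quad\text{in }O .
\end{equation}
\end{cor}

\begin{proof}
If $x\notin\Gamma$, use Proposition \ref{transfer}, together with $f\ge0$ and $u(z)\le u(x)$. If $x\in\Gamma$, then $D\varphi(x)=D\psi(x)$ and $D^2\varphi(x)\le D^2\psi(x)$, and we take $z=x$.
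\end{proof}

The last result of this section needs neither convexity of $F$ nor any condition on $\omega$.

\begin{prop}\label{unique}
If $u\in W^{2,q}(O)$, $q>n$, and $v\in C^1(\Ob)$ both solve \eqref{PDE}, then $u=v$.
\end{prop}

\begin{proof}
1. Suppose $m=\max|u-v|>0$. Since $u$ is twice differentiable almost everywhere, it satisfies the equation almost everywhere. Choose $C$ so that multiplying $(D^2u,Du)$ by $1\pm t$ changes $F$ by at most $Ct(1+|D^2u|)$. For small $t>0$, put
$$
g_t=\big(Ct(1+|D^2u|)-\delta m/2\big)^+ .
$$
By dominated convergence, $|g_t|_{L^q}=o(t)$. By (E4), there is $\psi\in W^{2,q}\cap W^{1,q}_0$ with $\cP^-[\psi]=g_t$ and $|\psi|_{C^1}=o(t)$.

2. Suppose $m=\max(u-v)$, and let $\varphi=(1-t)u-\psi$. For small $t$, the function $v-\varphi$ has an interior minimum point $x_0$, near which $u-v>3m/4$. Also $Dv(x_0)\in(1-t)K+tB_{r_0}$, so $H(Dv)<0$ near $x_0$. Thus $v$ is a supersolution of $F=f$ there. But almost everywhere near $x_0$,
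$$
F(D^2\varphi,D\varphi,v,x)\le f+Ct(1+|D^2u|)-g_t-\tfrac34\delta m\le f-\tfrac14\delta m ,
$$
which contradicts (E5).

3. Suppose $m=\max(v-u)$, and let $\varphi=(1+t)u+\psi$. Now $v-\varphi$ has an interior maximum point $x_0$, near which $v-u>3m/4$. Since $(1+t)Du(x_0)\in K+tB_{r_0}$, we have $H(Du)<0$ near $x_0$, so $u$ solves $F=f$ almost everywhere there. As before, $F(D^2\varphi,D\varphi,v,x)\ge f+\delta m/4$ almost everywhere near $x_0$. This is impossible, because $v$ is a subsolution of $F=f$.
\end{proof}

\section{Sliding method}\label{secEst}
The aim of this section is to prove the following estimates.

\begin{prop}\label{estimates}
$(i)$ Every solution of \eqref{PDE} satisfies the estimate in Theorem \ref{main}$(i)$.

\noindent$(ii)$ If $\kappa>2$ and \eqref{Dini} holds, every solution belongs to $C^{1,1}(\Ob)$.

\noindent$(iii)$ Let $F$ be convex or concave in $M$ and $n<q<\infty$, or let $F$ be linear and $1<q<\infty$. There are $\epsilon_0,C>0$, depending only on $F,O,q,r_0,R$, with the following property. Suppose $\tilde F$ satisfies our assumptions with the same $\lambda,\Lambda,\delta$ and some modulus, and $|\tilde F-F|\le\epsilon_0(1+|\xi|)$. Suppose $B_{r_0}\subset K\subset B_R$, and $\partial K$ is smooth with positive curvature. If $u\in C^{1,1}(\Ob)$ solves \eqref{PDE} with $\tilde F$ in place of $F$, then \eqref{CZ} holds.
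\end{prop}

We proceed through several lemmas. The first does not involve the constraint, and it will be applied where the rays are short.

\begin{lem}\label{decay}
Let either $k=1$ and $1<\mu<\min\{\kappa,2\}$, or $k=\mu=2<\kappa$. There are $\epsilon,\sigma\in(0,\frac1{16})$ and $C_1$, depending only on $F,O,\mu$, with the following property.

Let $x\in\Ob$, $0<r\le\epsilon$, $E>0$, $G\in\cT$, $c\in\R$ and $0\le g\in C(\Ob)$, where $c=0$ or $g=0$. Let $u\in C(\Ob)$ vanish on $\partial O$, and let $P$ be a polynomial of degree at most $k$. Suppose that $v=u-P$ satisfies
$$
|v|\le Er^2,\qquad |G(D^2v)-c|\le\epsilon\big(|D^2v|+r^{-1}|Dv|+E\big)+g\qquad\text{in }O_r(x),
$$
the latter as a pair of viscosity inequalities, and that
$$
|g|_{L^n(O_r(x))}\le\epsilon Er,\qquad r^{k-1}\big(|DP(x)|+|D^2P|\big)\le\epsilon E .
$$
Then there is a polynomial $Q$ of degree at most $k$ with
$$
|D^2Q|\le C_1E,\qquad |v-Q|\le\tfrac1{64}\sigma^\mu Er^2\quad\text{in }O_{\sigma r}(x).
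$$
\end{lem}

\begin{proof}
1. Consider a sequence of data satisfying the hypotheses with $\epsilon_j\to0$. Replace $v_j$ by $v_j(x_j+r_jy)/(E_jr_j^2)$, which is defined in $O_j\cap B_1$, where $O_j=(O-x_j)/r_j$. After rescaling $G_j,c_j,g_j$ accordingly, we have $G_j\in\cT$ and
$$
|v_j|\le1,\qquad |G_j(D^2v_j)-c_j|\le\epsilon_j(|D^2v_j|+|Dv_j|+1)+g_j,\qquad|g_j|_{L^n}\le\epsilon_j .
$$
The operators $G_j(X)\pm\epsilon_j|X|$ are uniformly elliptic for large $j$. If $g_j=0$, touching $v_j$ from above and below by paraboloids in a ball of radius $1/4$ shows that $|c_j|\le C$. Passing to a subsequence, we get $c_j\to c$, $G_j\to G\in\cT$ and $d(x_j)/r_j\to d_0\in[0,\infty]$.

If $d_0\ge1/4$, then by (E1) and (E5) a subsequence converges uniformly in $B_{1/8}$ to a solution of $G(D^2h)=c$.

Suppose $d_0<1/4$. In suitable coordinates, $\partial O_j\cap B_1$ lies on a graph $y_n=\gamma_j(y')$ with $|D\gamma_j|+|D^2\gamma_j|\le Cr_j$ and $|D^3\gamma_j|\le Cr_j^2$. On this graph $v_j=-P_j(x_j+r_jy)/(E_jr_j^2)$. As functions of $|y'|\le7/8$, these boundary values are bounded by $1$, and their derivatives of order $k+1$ are bounded by $C\epsilon_j$. So a subsequence converges in $C^k$ to a polynomial of degree at most $k$ with bounded coefficients. By (E1) and (E5), the $v_j$ are equicontinuous up to the boundary in $B_{3/4}$, and a subsequence converges to a solution of $G(D^2h)=c$ in $\Pi\cap B_{3/4}$. Here $\Pi$ is a half space with $0\in\overline\Pi$ and $\dist(0,\partial\Pi)=d_0$, and $h$ equals the limiting polynomial on $\partial\Pi$.

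2. Fix $\mu<\mu'<\min\{\kappa,k+1,2+\alpha_0\}$. We claim that there is $Q$ of degree at most $k$ with
\begin{equation}\label{limit}
|D^2Q|\le C_1,\qquad|h(y)-Q(y)|\le C_1|y|^{\mu'}\quad\text{for }|y|<\tfrac1{16},
\end{equation}
where $C_1$ does not depend on the sequence. It suffices to find a quadratic $Q$, since for $k=1$ its second order part can be discarded. Subtracting $t|y|^2/2$ from $h$, where $G(tI)=c$, and replacing $G$ by $G(tI+\cdot)-c\in\cT$, we may assume $c=0$. If $d_0\ge1/4$, the claim now follows from \eqref{kappa}.

Otherwise, let $\bar y$ be the point of $\partial\Pi$ closest to $0$. By (E3) there is a quadratic $Q_1$ with bounded coefficients such that $G(D^2Q_1)=0$ and $|h-Q_1|\le C|y-\bar y|^{2+\alpha_0}$ in $\Pi\cap B_{1/2}(\bar y)$. If $d_0=0$, take $Q=Q_1$. If $d_0>0$, apply \eqref{kappa} to $h-Q_1$ in $B_{d_0}$. The Taylor polynomial $Q_2$ of degree $k$ of this function at $0$ satisfies
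$$
|D^iQ_2(0)|\le Cd_0^{2+\alpha_0-i},\qquad |h-Q_1-Q_2|\le Cd_0^{2+\alpha_0-\mu'}|y|^{\mu'}\quad\text{in }B_{d_0/2}.
$$
For $|y|\ge d_0/2$ we have $|h-Q_1|+|Q_2|\le C|y|^{2+\alpha_0}$. So $Q=Q_1+Q_2$ proves the claim.

3. Fix $\sigma$ with $C_1\sigma^{\mu'}\le\sigma^\mu/128$. If the lemma failed for every $\epsilon$, steps 1 and 2 would apply to a sequence of counterexamples. By \eqref{limit}, we would have $|v_j-Q|\le\sigma^\mu/64$ in $O_j\cap B_\sigma$ for some large $j$, a contradiction.
\end{proof}

We return to a solution $u$ of \eqref{PDE}, and set
$$
\Theta(x,r):=\min_{l\text{ affine}}|u-l|_{L^\infty(O_r(x))},\qquad x\in\Ob .
$$
By Campanato's characterization, a bound $\Theta(x,r)\le Cr^{1+\alpha}$ for all $x$ and small $r$ yields a bound on $|u|_{C^{1,\alpha}(\Ob)}$, for $0<\alpha\le1$. Since $\Theta$ is monotone in $r$, it is enough to check this along a geometric sequence of radii.

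By \eqref{pucci} and (E1), we have
\begin{equation}\label{holder}
|u|_{C^{0,\beta}(\Ob)}\le C
\end{equation}
for some $\beta\in(0,1]$. Whenever \eqref{holder} holds, the minimizing $l$ satisfies $|Dl|\le Cr^{\beta-1}$ for small $r$. The second lemma deals with long rays.

\begin{lem}\label{long}
Assume \eqref{holder}, let $\eta>0$, and let $r$ be sufficiently small, depending on $\eta$. If $\rho(y)>\eta$ for some $y\in O_r(x)$, there is $y'\in O$ with $u(y')\le u(x)-r_0\eta/4$ and
$$
\Theta(x,r)\le C\big(\Theta(y',4r)+r|f|_{L^n(O_{5r}(x))}+r^{1+\beta}\big).
$$
\end{lem}

\begin{proof}
Let $y'$ be the midpoint of a ray from $y$ of length greater than $\eta$. For small $r$, \eqref{ray} and \eqref{holder} give the bound on $u(y')$, and show that $B_{4r}(y)$ and $B_{4r}(y')$ lie in $O$. Let $l$ attain $m:=\Theta(y',4r)$. By \eqref{slide},
$$
w(h):=u(y)+Dl\cdot h+2m-u(y+h)\ge0\quad\text{in }B_{4r},\qquad w(0)=2m .
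$$
By \eqref{pucci} and the Harnack inequality in (E1),
$$
\sup_{B_{2r}}w\le C\big(m+r|f|_{L^n(B_{4r}(y))}+r^2(1+|Dl|)\big).
$$
Since $B_r(x)\subset B_{2r}(y)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{estimates}$(i)$]
1. It suffices to prove the estimate when \eqref{holder} holds with some $\beta>\alpha$. Indeed, a first application with a small $\alpha$ gives \eqref{holder} with $\beta=1$, and a second application covers every admissible $\alpha$.

Take $\epsilon,\sigma$ from Lemma \ref{decay} with $k=1$ and $\mu=1+\alpha$. Fix $\eta$ with $\omega(2\eta)\le\epsilon$, and put $\Phi(x,r)=r^{-1-\alpha}\Theta(x,r)$. Below, $r\le\eta$ is small independently of $x$.

2. Suppose $\rho\le\eta$ in $O_r(x)$. Let $l$ attain $\Theta(x,4r)$, and set $v=u-l$ and $G=F(\cdot,0,0,x)$. The subsolution property and Corollary \ref{super} give
$$
|G(D^2v)|\le\epsilon|D^2v|+\Lambda|Dv|+Cr^{\beta-1}+f\quad\text{in }O_r(x).
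$$
Also $|f|_{L^n(O_r(x))}\le Cr^{1-n/q}\le Cr^\alpha$. Hence Lemma \ref{decay} applies with $P=l$, $c=0$, $g=f$ and $E=16r^{\alpha-1}(\Phi(x,4r)+C_2)$, provided $C_2$ is large. It yields
$$
\Phi(x,\sigma r)\le\tfrac14\big(\Phi(x,4r)+C_2\big).
$$

3. Otherwise, Lemma \ref{long} provides $y'$ with
$$
u(y')\le u(x)-r_0\eta/4,\qquad\Phi(x,\sigma r)\le C_3\big(\Phi(y',4r)+1\big).
$$
Choose $A>0$ with $C_3\exp(-Ar_0\eta/4)\le1/2$, and let $S(r)=\sup_{x\in\Ob}\exp(-Au(x))\Phi(x,r)$. This is at most $Cr^{-2}$. The two cases together give
$$
S(\sigma r)\le\tfrac12S(4r)+C
$$
for all small $r$. So $S$ is bounded along a geometric sequence of radii, and the estimate follows.
\end{proof}

At the level of second derivatives there is no factor $\frac12$ to spare. We must balance the error made by freezing the operator against the gain from moving along the ray responsible for that error. The weight $e^{-Au}$ compensates the Lipschitz part of the operator. The remaining part, called $W$ below, is added to the quantity being estimated.

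\begin{proof}[Proof of Proposition \ref{estimates}$(ii)$]
1. By part $(i)$, $u\in C^{1,1/2}(\Ob)$. By \eqref{slide}, $Du(z)=Du(y)$ whenever $z\in Z(y)\cap O$. Set
$$
\hat F(M,x)=F(M,Du(x),u(x),x)-f(x),\qquad\hat\omega(t)=\omega(t)+\sqrt t .
$$
Then
\begin{equation}\label{Fhat}
|\hat F(M,x)-\hat F(M,y)|\le C\hat\omega(|x-y|)(1+|M|).
\end{equation}
We claim that for each $\theta\in(0,1)$ there are a function $W(M,x)$ and a constant $C_\theta\ge1$ such that
\begin{align}
&|W(0,x)|\le\theta,\qquad|W(M+X,x)-W(M,x)|\le\theta|X|,\label{Wa}\\
&|W(M,x)-W(M,y)|\le C_\theta\,\hat\omega(|x-y|)(1+|M|),\label{Wb}
\end{align}
and, whenever $Du(y)=Du(z)$,
\begin{equation}\label{Wc}
\hat F(M,z)-\hat F(M,y)\le W(M,z)-W(M,y)+C_\theta|y-z|(1+|M|).
\end{equation}
To see this, take a finite smooth partition of unity $\{\chi_i\}$ on $\Ob$ subordinate to balls $B_s(x_i)$ with $x_i\in\Ob$. Put $J=F_2-f$ and
$$
V(\xi,x)=\sum_i\chi_i(x)\big(J(\xi,x)-J(\xi,x_i)\big).
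$$
By \eqref{Dini}, both $|V(0,x)|$ and $\Lip V(\cdot,x)$ are at most $\omega(s)$. The function $F-f-V=F_1+\sum_i\chi_iJ(\cdot,x_i)$ is Lipschitz in $\xi$, and it is Lipschitz in $x$ with constant $C_s(1+|\xi|)$. For small $s$, the function $W(M,x)=V(M,Du(x),u(x),x)$ therefore has all three properties.

2. For a polynomial $P$ of degree at most two, let $e(P,x,r)=r^{-2}|u-P|_{L^\infty(O_r(x))}$. Write $M=D^2P$, and take a ball $B_{r/4}(y_0)\subset O_r(x)$. For any $e'>e(P,x,r)$, the function $u-P-32e'|y-y_0|^2$ has an interior maximum in this ball. Since $Du$ and $f$ are bounded, \eqref{pucci} gives $\cP^-(M+64e'I)\le C$. Hence
\begin{equation}\label{coercive}
1+|M|\le C_4\big(1+|M^+|+e(P,x,r)\big).
\end{equation}
Take $\epsilon,\sigma,C_1$ from Lemma \ref{decay} with $k=2$, and define in turn
$$
b_0=(n+2)C_4,\qquad b_1=b_0+n+1,\qquad b_2=64b_1(C_1+1),
$$
$$
A_0=\frac{16(b_1+b_2\sigma^{-2})}{\epsilon},\qquad\theta=\frac1{A_0},\qquad\eta=\frac{\theta}{4C_\theta}.
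$$
With the corresponding $W$, set
$$
\Psi(M,x)=b_0(1+|M^+|)+\tr M+A_0W(M,x).
$$
By \eqref{Wa}, $\Psi$ is nondecreasing and $b_1$-Lipschitz in $M$. By \eqref{coercive},
\begin{equation}\label{lower}
\Psi(D^2P,x)+b_2e(P,x,r)\ge1+|D^2P|+e(P,x,r).
\end{equation}
We now let $\Phi(x,r)$ be the minimum over $P$ of the left side of \eqref{lower}. Then $\Phi\ge1$ and
\begin{equation}\label{equiv}
C^{-1}r^{-2}\Theta(x,r)\le\Phi(x,r)\le C\big(1+r^{-2}\Theta(x,r)\big).
\end{equation}
Put $S(r)=\sup_{x\in\Ob}\exp(-Au(x))\Phi(x,r)$ and $\vartheta=\vartheta(r)=\hat\omega(2\sqrt r)$. We will show that, for a large constant $A$ and all small $r$,
\begin{equation}\label{recursion}
S(\sigma r)\le\max\big\{C,\ (1+C\vartheta(r))S(4r)\big\}.
\end{equation}
Since $\int_0^1\vartheta(r)\,dr/r<\infty$, this bounds $S$ along a geometric sequence of radii, and \eqref{equiv} then gives $u\in C^{1,1}(\Ob)$.

Fix $x\in\Ob$ and a small $r$. Let $P$ attain $N:=\Phi(x,4r)$, and write $M=D^2P$ and $e=e(P,x,4r)$. Thus $1+|M|+e\le N$. We distinguish four cases.

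3. \emph{Some $y\in O_r(x)$ belongs to $\Gamma$.} Let $\psi$ be the barrier of Lemma \ref{barrier} at $y$. The function $w=\psi-u$ is nonnegative, and it vanishes at $y$ and on $\partial O\cap B_{r_2}(y)$. By \eqref{pucci}, $\cP^-[w]\le C$ and $\cP^+[w]\ge-C$. Hence $w\le Cr^2$ in $O_{2r}(y)$. This follows from (E1) if $d(y)\ge4r$. Otherwise it follows from (E2), applied in a half ball of radius $Cr$ after flattening the boundary. Thus $\Theta(x,r)\le Cr^2$, and $\Phi(x,\sigma r)\le C$.

4. \emph{Some $y\in O_r(x)$ has $\rho(y)>\eta$.} By \eqref{equiv} and Lemma \ref{long} with $\beta=1$, there is $y'$ with $u(y')\le u(x)-r_0\eta/4$ and $\Phi(x,\sigma r)\le C_5\Phi(y',4r)$. We require $C_5\exp(-Ar_0\eta/4)\le1$. Then
\begin{equation}\label{gain}
\exp(-Au(x))\Phi(x,\sigma r)\le S(4r).
\end{equation}

In the remaining two cases, $O_r(x)\cap\Gamma=\emptyset$ and $\rho\le\eta$ in $O_r(x)$. For $y\in O_r(x)$ and $z\in Z(y)$, define
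$$
\mathcal D(y,z)=W(M,z)-W(M,y)+C_\theta|y-z|N .
$$

5. \emph{All such pairs satisfy $\mathcal D(y,z)\le\epsilon e+2C_\theta\vartheta N$.} Let $v=u-P$. If a test function with Hessian $X$ touches $v$ from above at $y\in O_r(x)$, then $\hat F(M+X,y)\le0$. If it touches from below, Proposition \ref{transfer}, \eqref{Wc} and \eqref{Wa} give $z\in Z(y)$ with
$$
0\le\hat F(M+X,z)\le\hat F(M+X,y)+\mathcal D(y,z)+(2\theta+C_\theta\eta)|X| .
$$
Here $2\theta+C_\theta\eta\le\epsilon/2$. Put $c=-\hat F(M,x)$ and $G(X)=\hat F(M+X,x)+c$, so that $G\in\cT$. By \eqref{Fhat}, for small $r$ and large $C_6$,
$$
|G(D^2v)-c|\le\epsilon(|D^2v|+E)\quad\text{in }O_r(x),\qquad E:=16e+C_6\vartheta N .
$$
We also have $|v|\le16er^2\le Er^2$. Since $u$ is Lipschitz, $|DP(x)|\le CN$, and so $r(|DP(x)|+|M|)\le CrN\le\epsilon E$. Let $Q$ be given by Lemma \ref{decay}. Using $P+Q$ in the definition of $\Phi$, we find
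$$
\Phi(x,\sigma r)\le\Psi(M,x)+b_1C_1E+\frac{b_2E}{64}\le\Psi(M,x)+\frac{b_2E}{32}\le(1+C\vartheta)\Phi(x,4r).
$$

6. \emph{Some pair satisfies $\mathcal D(y,z)>\epsilon e+2C_\theta\vartheta N$.} By \eqref{Wb}, this forces $|y-z|>2\sqrt r$. Let $y'\in[z,y]$ be the point at distance $\sqrt r$ from $z$, and put $t=|y-y'|$. Then $\sqrt r\le t\le\eta$ and $|y-z|\le2t$. For small $r$, \eqref{ray} shows that $B_{4r}(y)$ and $B_{4r}(y')$ lie in $O$, and that
\begin{equation}\label{drop}
u(x)-u(y')\ge r_0t-Cr\ge r_0t/2 .
\end{equation}
Replacing $z$ by $y'$ and $y$ by $x$ changes $W(M,\cdot)$ by at most $C_\theta\vartheta N$ each. Therefore
\begin{equation}\label{Wgain}
W(M,y')-W(M,x)\ge\epsilon e-2C_\theta tN .
\end{equation}
Let $P'$ attain $\Phi(y',4r)$, and write $M'=D^2P'$ and $e'=e(P',y',4r)$. By \eqref{slide},
$$
u(y+h)+u(y-h)-2u(y)\le u(y'+h)+u(y'-h)-2u(y').
$$
For $|h|=2r$, this gives $Mh\cdot h-64er^2\le M'h\cdot h+64e'r^2$. That is, $M\le M'+16(e+e')I$. Since $\Psi$ is monotone and Lipschitz,
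$$
\Psi(M,y')\le\Psi(M',y')+16b_1(e+e')\le\Phi(y',4r)+16b_1e .
$$
The number $N^*:=\Psi(M,x)+16b_2\sigma^{-2}e$ is at least $N$. It is also at least $\Phi(x,\sigma r)$, because $e(P,x,\sigma r)\le16\sigma^{-2}e$. By \eqref{Wgain} and the choice of $A_0$,
\begin{align*}
N^*&\le\Phi(y',4r)+\big(16b_1+16b_2\sigma^{-2}-A_0\epsilon\big)e+2A_0C_\theta tN\\
&\le\Phi(y',4r)+2A_0C_\theta tN^* .
\end{align*}
As $2A_0C_\theta t\le1/2$, it follows that $\Phi(x,\sigma r)\le N^*\le\exp(4A_0C_\theta t)\,\Phi(y',4r)$. We finally require $Ar_0\ge8A_0C_\theta$. Then \eqref{drop} gives \eqref{gain} once more. This proves \eqref{recursion}.
\end{proof}

For the integral estimate, we need to know that sliding along long rays does not compress volume too much. The constant below is independent of the curvature of $\partial K$.

\begin{lem}\label{jacobian}
Suppose $K$ is bounded, $\partial K$ is smooth with positive curvature, and $u\in C^{1,1}(\Ob)$. For $\eta>0$, let
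$$
\Sigma=\{x\in O:\ \ell(x-z)=2\eta\text{ for some }z\in Z(x)\}.
$$
There is a continuous map $T:\Sigma\to O$ such that $u(T(x))=u(x)-\eta$, $D^2u(x)\le D^2u(T(x))$ for almost every $x\in\Sigma$, and
$$
\int_\Sigma g(T(x))\,dx\le2^n\int_Og\,dx\qquad\text{for every Borel function }g\ge0 .
$$
\end{lem}

\begin{proof}
Let $\gamma$ be the gauge of $K$. Both $\gamma$ and $\ell$ are smooth away from $0$, and by polarity
\begin{equation}\label{polar}
D\gamma(D\ell(v))=v/\ell(v).
\end{equation}
The set $\Sigma$ is compact. For $x\in\Sigma$, write $x-z=2\eta v$ with $z\in Z(x)$ and $\ell(v)=1$. The function $u(z)+\ell(\cdot-z)$ touches $u$ from above at $x$. Hence $Du(x)=D\ell(v)$ and $v=D\gamma(Du(x))$. If $Du$ is differentiable at $x$, we also get $D^2u(x)\le(2\eta)^{-1}D^2\ell(v)$.

Define $T(x)=x-\eta D\gamma(Du(x))$. This map is locally Lipschitz near $\Sigma$, and it sends $x\in\Sigma$ to the midpoint of $[z,x]$. So $u(T(x))=u(x)-\eta>0$, and $Du(T(x))=Du(x)$ by \eqref{slide}. The last identity shows that $T$ is injective on $\Sigma$.

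Let $Y=D^2\gamma(Du(x))\ge0$. Differentiating \eqref{polar} gives $YD^2\ell(v)=I-v\otimes D\ell(v)$, which is a projection. Thus $Y^{1/2}D^2\ell(v)Y^{1/2}\le I$, and
$$
\det DT(x)=\det\big(I-\eta Y^{1/2}D^2u(x)Y^{1/2}\big)\ge2^{-n}\quad\text{for a.e. }x\in\Sigma .
$$
The area formula gives the integral inequality. In particular, preimages of null sets are null. So for almost every $x\in\Sigma$, $Du$ is differentiable at both $x$ and $T(x)$, and \eqref{slide} gives $D^2u(x)\le D^2u(T(x))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{estimates}$(iii)$]
1. Here $|Du|\le R$ and $0\le u\le Rd$. So Corollary \ref{super} holds for $\tilde F$ with a constant independent of $f$. Let
$$
F_0(M,x)=\lim_{t\to\infty}t^{-1}F(tM,0,0,x).
$$
The limit is monotone, and $F_0$ satisfies the hypotheses of (E4). By Dini's theorem, the convergence is uniform for $|M|=1$ and $x\in\Ob$. Put $\epsilon=1/(4C_q)$, with $C_q$ from (E4). If $\epsilon_0$ and $\eta$ are small, then
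$$
|\tilde F(M,Du(x),u(x),z)-F_0(M,x)|\le\epsilon|M|+C\quad\text{whenever }|x-z|\le2\eta/r_0 .
$$
The subsolution property gives $F_0(D^2u,x)\le f+\epsilon|D^2u|+C$ almost everywhere.

For a lower bound, take $\Sigma$ and $T$ from Lemma \ref{jacobian}. If $x\notin\Sigma$, then $\rho(x)\le2\eta/r_0$. Corollary \ref{super} then gives $F_0(D^2u,x)\ge-\epsilon|D^2u|-C$, provided $u$ is twice differentiable at $x$. For almost every $x\in\Sigma$,
$$
F_0(D^2u(x),x)\ge F_0(D^2u(T(x)),x)\ge-n\Lambda|D^2u(T(x))| .
$$
Altogether,
\begin{equation}\label{pointwise}
|F_0(D^2u,\cdot)|\le f+C+\epsilon|D^2u|+n\Lambda\mathbf 1_\Sigma\,|D^2u|\circ T\quad\text{a.e. in }O .
\end{equation}

2. Fix $A>0$ with $n\Lambda2^n\exp(2-A\eta)\le\epsilon$. Let $\bar u$ be the mollification of $u$ at scale $1/(AR)$, and put $\zeta=\exp(-A\bar u)$. Then $A|\bar u-u|\le1$ and $|\zeta|_{C^2}+|1/\zeta|_{L^\infty}\le C$. On $\Sigma$ we have $\zeta\le\exp(2-A\eta)\,\zeta\circ T$, so Lemma \ref{jacobian} gives
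$$
n\Lambda\big|\zeta\,(D^2u\circ T)\big|_{L^q(\Sigma)}\le\epsilon|\zeta D^2u|_{L^q(O)} .
$$
Also $|D^2(\zeta u)-\zeta D^2u|\le C$. Applying (E4) to $\zeta u$, and using the homogeneity of $F_0$ and \eqref{pointwise}, we obtain
$$
|\zeta D^2u|_{L^q}\le C_q|\zeta F_0(D^2u,\cdot)|_{L^q}+C\le\tfrac12|\zeta D^2u|_{L^q}+C(1+|f|_{L^q}).
$$
The left side is finite, so \eqref{CZ} follows.
\end{proof}

\section{Convergence}\label{secConv}
It remains to construct solutions and to remove, by approximation, the smoothness assumed in Proposition \ref{estimates}$(iii)$.

\begin{proof}[Proof of Theorem \ref{main}]
1. Suppose first that $K\subset B_R$. Consider the nonnegative subsolutions in $C(\Ob)$ that vanish on $\partial O$. This class contains $0$. By the proof of \eqref{lip}, all its members are $R$-Lipschitz. Their supremum $u$ is therefore Lipschitz and vanishes on $\partial O$, and it is a subsolution by \cite[Lemma 4.2]{CIL}. If $u$ were not a supersolution, the bump construction of \cite[Lemma 4.4]{CIL} would produce a larger member of the class. So $u$ solves \eqref{PDE}.

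For general $K$, solve the problem with $\max\{H(p),|p|-R\}$ in place of $H$, where $R\ge r_0$. Proposition \ref{estimates}$(i)$ bounds the gradient independently of $R$. For large $R$, this solution therefore solves \eqref{PDE}. This proves part $(i)$. Part $(ii)$ follows from Propositions \ref{estimates}$(ii)$ and \ref{unique}.

2. For part $(iii)$, again suppose first that $K\subset B_R$. Choose smooth convex bodies $K_j$ with positive curvature that converge to $K$ in the Hausdorff distance \cite[Section 3.4]{Sch}. We may assume $B_{r_0/2}\subset K_j\subset B_{2R}$. Their gauges $\gamma_j$ converge locally uniformly to the gauge of $K$. Using smooth partitions of unity subordinate to balls $B_{1/j}(x_{ij})$, with $x_{ij}\in\Ob$, set
$$
F_j(\xi,x)=\sum_i\chi_{ij}(x)F(\xi,x_{ij}),\qquad f_j(x)=\sum_i\chi_{ij}(x)f(x_{ij}).
$$
Then $|F_j-F|\le\omega(1/j)(1+|\xi|)$, and $0\le f_j\to f$ uniformly. Each $F_j$ has the same constants $\lambda,\Lambda,\delta$ as $F$, is convex or concave in $M$, and is Lipschitz in $x$ in the sense of \eqref{Dini}. By part $(ii)$, the problem with data $F_j$, $f_j$, $\gamma_j-1$ has a solution $u_j\in C^{1,1}(\Ob)$.

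3. The $u_j$ are uniformly Lipschitz. By the stability of viscosity solutions, a subsequence converges uniformly to a solution $u$ of \eqref{PDE}. For each admissible $q$ and all large $j$, Proposition \ref{estimates}$(iii)$ gives
$$
|u_j|_{W^{2,q}(O)}\le C\big(1+|f_j|_{L^q(O)}\big).
$$
Hence $u$ satisfies \eqref{CZ}. Taking $q>n$, we see from part $(i)$ and Proposition \ref{unique} that $u$ is the only solution.

For general $K$, choose $R\ge r_0$ larger than the gradient bound of part $(i)$. Every solution of \eqref{PDE} then also solves the problem with constraint set $K\cap\overline B_R$, and the bounded case applies.
\end{proof}

\begin{rem}
For the operator $L$ and bounded $K$, any nonnegative $f\in L^q(O)$ with $1<q<\infty$ admits a Lipschitz $u\in W^{2,q}(O)$ that vanishes on $\partial O$ and solves the equation almost everywhere. To see this, approximate $f$ in $L^q$ by continuous $f_j\ge0$. By \eqref{CZ}, along a subsequence $Lu_j-f_j$ converges weakly in $L^q$, and $H(Du_j)$ converges boundedly almost everywhere. Both are nonpositive and their product is zero, and these properties pass to the limit.
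\end{rem}

We end with the case of a nonconvex constraint set.

\begin{proof}[Proof of Theorem \ref{necessary}]
1. The construction for bounded $K$ in step 1 above does not need convexity. The comparison principle \cite[Proposition 2.1]{H} also remains valid. Its proof uses \eqref{Hcond} only to deduce $H(tp)<0$ from $H(p)\le0$ and $0<t<1$, and this is true for $H=\gamma-1$. So the solution exists and is unique.

Consider the convex function
$$
\psi(x)=\max_{p\in K}\,(p\cdot x-|p|).
$$
It vanishes on $\overline B_1$, and $\psi(x)\ge r_0(|x|-1)$ if $B_{r_0}\subset K$. Its subdifferential $\partial\psi(x)$ is the convex hull of the maximizers. If $|x|>1$ and $p\in\partial\psi(x)$, concavity in $p$ gives $p\cdot x-|p|\ge\psi(x)>0$. Then $\gamma(p)\ge1$, since otherwise a larger multiple of $p$ would lie in $K$ and exceed the maximum. Thus $\psi$ is a supersolution outside $\overline B_1$, for every $f$.

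2. Since $K$ is closed and not convex, some interior point $\bar p$ of its convex hull lies outside $K$. The function $\psi(x)-\bar p\cdot x$ is coercive, so $\bar p\in\partial\psi(x_0)$ for some $x_0$. If $|x_0|\le1$, the maximizers at $x_0$ form a point or a segment in $K$. If $\psi$ is differentiable at $x_0$, the maximizer is unique. Either would force $\bar p\in K$. Hence $|x_0|>1$, and $\psi$ is not differentiable at $x_0$.

3. Choose $\phi\in C^\infty(\R)$ with $0\le\phi'\le1$, such that $\phi(t)=t$ for $t\le\psi(x_0)+1$ and $\phi$ is constant for large $t$. Choose $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. Put
$$
w(x)=\phi(\psi(x))\chi(x/R),\qquad O=B_R\setminus\overline B_1 .
$$
Then $w=0$ on $\partial O$. For large $R$, we have $x_0\in B_{R/4}$, and outside $B_{R/4}$ the function $w$ is smooth with $|Dw|<r_0$.

Suppose $\varphi$ touches $w$ from above at $x\in B_{R/2}$, and let $p$ be a maximizer at $x$. Then $\varphi$ also touches $y\mapsto\phi(p\cdot y-|p|)$ from above at $x$. So $D\varphi(x)=\phi'(\psi(x))p\in K$ and $D^2\varphi(x)\ge-CI$. Therefore $w$ is a subsolution if $f$ is a large constant.

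By comparison, $w\le u\le\psi$ in $O$. Since $w=\psi$ near $x_0$, the solution $u$ is not differentiable at $x_0$.
\end{proof}

\end{document}
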